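\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ep}{\varepsilon}
\newcommand{\current}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
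\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Existence of classical minimal surfaces]{A short proof of the existence of classical minimal surfaces in closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Zhou showed that each closed Riemannian manifold of dimension $4$ or $5$ receives a non-constant weakly conformal harmonic map from a closed Riemann surface. We give short proofs of the two theorems that make up their result, with the same genus bound and with no upper limit on the dimension. A sweepout of positive width is obtained by writing down a sweepout of one simplex by rectangles and gluing copies of it along a singular cycle. The minimal surface is then found by running the harmonic map heat flow on each slice for unit time and rescaling at a single point. The argument uses no multisections, quasiconformal maps, harmonic replacement or bubble trees.
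\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Statements}
Throughout, $M\subset\RR^q$ is an isometrically embedded closed Riemannian manifold, $S$ is a closed, connected, oriented surface, $I=[0,1]$, and $m\geq1$ is an integer. The area of a map $v:S\to M$, counted with multiplicity, is written $A(v)$, and its Dirichlet energy in a metric $\gamma$ on $S$ is written $E(\gamma,v)$. The following two definitions are those of Cheng and Zhou~\cite{CZ}.

\begin{defi}\label{defi:P}
A \emph{sweepout} is a continuous map $\bv:I^m\to C^0(S;M)$ which restricts to a continuous map $\Int(I^m)\to(C^0\cap W^{1,2})(S;M)$, and for which $A(\bv(t))\to0$ as $t$ approaches $\partial I^m$. The set of sweepouts is denoted $\cP(m,S)$. We also regard a sweepout as a map $I^m\times S\to M$.
\end{defi}

\begin{defi}\label{defi:width}
Two sweepouts are \emph{equivalent} if they agree outside a compact set $K\subset\Int(I^m)$ and are joined by a continuous homotopy $[0,1]\times\Int(I^m)\to(C^0\cap W^{1,2})(S;M)$ that is stationary outside $K$. The \emph{width} of an equivalence class $[\bv_0]$ is the finite number
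\[
\cW([\bv_0])=\inf_{\bv\in[\bv_0]}\ \sup_{t\in\Int(I^m)}A(\bv(t)).
\]
\end{defi}

We give new proofs of the following results.

\begin{thm}\label{thm:minmax}
If $S$ has genus $g>1$ and $\bv_0\in\cP(m,S)$ satisfies $\cW([\bv_0])>0$, then there is a non-constant weakly conformal harmonic map into $M$ from a closed Riemann surface of genus at most $g$.
\end{thm}

\begin{thm}\label{thm:sweepout}
If $H_{m+2}(M;\ZZ)\neq0$, then there are a closed, connected, oriented surface $S$ of genus $g>1$ and a sweepout $\bv_0\in\cP(m,S)$ with $\cW([\bv_0])>0$.
\end{thm}

\begin{rmk}\label{rmk:main}
Theorem~\ref{thm:minmax} is \cite[Theorem 1.3]{CZ}, and the cases $m=2,3$ of Theorem~\ref{thm:sweepout} are \cite[Theorem 1.4]{CZ}. Taking $m=\dim M-2$, after passing to the orientation cover if necessary, we see that every closed Riemannian manifold of dimension at least $3$ contains a closed branched immersed minimal surface. Cheng and Zhou deduce their Theorem 1.3 from an identity expressing the width as a sum of areas of minimal surfaces \cite[Theorem 6.1]{CZ}. Our argument bypasses that identity and does not reprove it.
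\end{rmk}

The proof of Theorem~\ref{thm:sweepout} has three steps.
\begin{itemize}
\item By the isoperimetric inequality, a Lipschitz sweepout whose slices all have small area carries the zero homology class (Lemma~\ref{lemm:filling}).
\item An explicit formula sweeps out the $(m+2)$-simplex with degree $\pm1$ by maps from a rectangle. The boundary of the rectangle is divided into arcs, each of which stays in its own facet, and over $\partial I^m$ the image is one-dimensional (Proposition~\ref{prop:model}).
\item A non-zero homology class is represented by a cycle whose $i$-th faces cancel in pairs for each $i$. Gluing rectangles according to these pairings gives both $S$ and $\bv_0$.
\end{itemize}

For Theorem~\ref{thm:minmax} we may assume that $M$ has no non-constant harmonic sphere, since such a sphere would already satisfy the conclusion. The harmonic map heat flow then has no singularities, and there are again three steps.
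\begin{itemize}
\item We give each slice of a nearly optimal sweepout a hyperbolic metric in which its energy is close to its area, and flow for unit time in that metric. For one of these flows, the initial energy and the final area are both close to the width (Proposition~\ref{prop:good}).
\item By the maximum principle, a flow whose gradient is small at the scale of the injectivity radius ends with small area (Proposition~\ref{prop:area}). So our flows have a definite gradient somewhere.
\item Rescaling at such a point gives a non-constant limit. It is harmonic because the flows lose almost no energy, and weakly conformal because energy and area almost agree, or else because its domain is a sphere.
\end{itemize}

\subsection{Context}
Sacks and Uhlenbeck~\cite{SU} found a branched minimal sphere in every closed manifold that is not aspherical. Incompressible surfaces of higher genus can be made minimal by direct minimization~\cite{SY,SU82}. A min-max theory for maps from surfaces of positive genus was developed by Zhou~\cite{Z10,Z17}, on the basis of the harmonic replacement of Colding and Minicozzi~\cite{CM}. Cheng and Zhou~\cite{CZ} extended this theory to the classes of Definition~\ref{defi:width}. They built their sweepouts from multisections of $4$- and $5$-manifolds~\cite{GK,BCGM}, with the help of Thom's realization theorem and Almgren's isomorphism~\cite{Alm}.

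Two later papers are closely related. Courte, Moussard, Ren and Zhou~\cite{CMRZ} constructed multisections in all dimensions by an induction on handle decompositions. Nguyen~\cite{N} proved that every closed Riemannian manifold of dimension at least $4$ contains two branched minimal surfaces with distinct images. In particular, the conclusion of Remark~\ref{rmk:main} in high dimensions is already known. Nguyen's proof uses piecewise polynomial families whose fibres change topology, harmonic replacement on these fibres, and an energy identity on punctured surfaces.

What we contribute is the formula of Proposition~\ref{prop:model}, which keeps the domain surface fixed without any handle theory, and the reduction of the analysis to the heat flow for a fixed metric. Several ingredients are borrowed. Working on one simplex of a barycentric subdivision and repeating the construction on the others is a familiar device, used in~\cite{RuTi,N}. Our formula was suggested by the usual coding of a planar tree by a height function. Lemma~\ref{lemm:filling} is the filling argument of Almgren~\cite{Alm} and Gromov~\cite{Gro}. The regularized pull-back metric and the comparison of area with energy in Proposition~\ref{prop:good} follow~\cite{CM,Z17,CZ}, and Lin and Wang~\cite{LW} used the heat flow to tighten sweepouts by curves. Differential inequalities for the angular energy are standard in neck analysis; see~\cite{P}, and~\cite{RT,HRT} for hyperbolic collars. The choice of the rescaling point is the usual weighted maximum argument, as in~\cite{Sch}.

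\subsection{Notation}
For a map $v$ from a surface with metric $\gamma$ and local orthonormal frame $e_1,e_2$, we have
\[
A(v)=\int|dv(e_1)\wedge dv(e_2)|\vol_\gamma,\qquad E(\gamma,v)=\frac12\int|dv|_\gamma^2\vol_\gamma .
\]
The first integrand is at most the second, with equality exactly where $v$ is weakly conformal. Both functionals are continuous on $W^{1,2}$, and $E$ depends only on the conformal class of $\gamma$. We recall that composition with a smooth map, and the operation $w\mapsto w^+=\max\{w,0\}$, are continuous on $C^0\cap W^{1,2}$. The metric of $M$ is $g_M$, and $\Pi$ is the nearest-point projection onto $M$.

We write $\bM$ for the mass of a current and $\current{X}$ for the current of integration over $X$. Besides the area formula and the constancy theorem, we use two results of Federer and Fleming~\cite{FF}; see also \cite[4.4.1, 4.4.2]{Fed}. First, passing from Lipschitz singular chains to currents identifies $H_*(M;\ZZ)$ with the homology of integral currents in $M$. Second, there is $\nu=\nu(M)>0$ such that every integral cycle $Z$ in $M$ of positive dimension with $\bM(Z)\leq\nu$ can be written
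\begin{equation}\label{eq:isoperimetric}
Z=\partial Q,\qquad Q\text{ an integral current in }M,\qquad \bM(Q)\leq\bM(Z).
\end{equation}
If $c$ is a $d$-dimensional cube of side $h$, $F$ is a compact oriented surface, and $\Phi$ is a Lipschitz map on $c\times F$, then the area formula and Fubini's theorem give
\begin{equation}\label{eq:mass}
\bM(\Phi_\#\current{c\times F})\leq(h\Lip\Phi)^d\,\sup_{t\in c}A(\Phi(t,\cdot)).
\end{equation}

\subsection{Organization}
Theorem~\ref{thm:sweepout} is proved in Section~\ref{sec:sweepouts}. Section~\ref{sec:hyperbolic} lists the classical facts about hyperbolic surfaces that we need, and Section~\ref{sec:flow} treats the heat flow. Theorem~\ref{thm:minmax} is proved in Section~\ref{sec:minmax}, which uses nothing from Section~\ref{sec:sweepouts} except Lemma~\ref{lemm:smoothing}.

\section{Constructing a class of positive width}\label{sec:sweepouts}

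\subsection{Smoothing and filling}

\begin{lemm}\label{lemm:smoothing}
Let $\bv\in\cP(m,S)$, let $K\subset\Int(I^m)$ be compact, and let $\ep>0$. There is $\bw\in[\bv]$ which is smooth on $U\times S$ for some open set $U$ with $K\subset U\subset\Int(I^m)$, and which satisfies $A(\bw(t))<A(\bv(t))+\ep$ for all $t\in\Int(I^m)$. If $\bv$ is Lipschitz on $(I^m\setminus K)\times S$, then $\bw$ is Lipschitz on $I^m\times S$.
\end{lemm}

\begin{proof}
Take $\chi\in C_c^\infty(\Int(I^m);[0,1])$ equal to $1$ on a neighborhood $U$ of $K$, and let $\delta>0$. Smooth maps are dense in $(C^0\cap W^{1,2})(S;\RR^q)$. Using a partition of unity in $t$, we can therefore find a finite sum $z(t)=\sum_j\zeta_j(t)z_j$, with $\zeta_j\in C^\infty(I^m)$ and $z_j\in C^\infty(S;\RR^q)$, such that $\|z(t)-\bv(t)\|_{C^0\cap W^{1,2}}<\delta$ on $\supp\chi$. For small $\delta$ the homotopy
\[
(s,t)\longmapsto\Pi\circ\big(\bv(t)+s\chi(t)(z(t)-\bv(t))\big)
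\]
is defined, and we let $\bw$ be its value at $s=1$. The area bound holds for small $\delta$ by continuity, since $\bv(\supp\chi)$ is compact in $C^0\cap W^{1,2}$. The regularity statements follow from the formula.
\end{proof}

\begin{lemm}\label{lemm:filling}
Put $\mu=\nu(2m+1)^{-m}$. Let $\Phi:I^m\times S\to M$ be Lipschitz, with $A(\Phi(t,\cdot))\leq\mu$ for all $t$ and $A(\Phi(t,\cdot))=0$ for $t\in\partial I^m$. Then $\Phi_\#\current{I^m\times S}$ bounds an integral current in $M$.
\end{lemm}

\begin{proof}
Divide $I^m$ into cubes of side $h$, where $h\Lip\Phi\leq1$. For each oriented cell $c$ of this subdivision put $T_c=\Phi_\#\current{c\times S}$, and extend linearly to cellular chains, so that $\partial T_c=T_{\partial c}$. By~\eqref{eq:mass}, every cell has $\bM(T_c)\leq\mu$, and $T_c=0$ if $c\subset\partial I^m$.

By induction on $d=\dim c$ we choose integral currents $Q_c$ in $M$, again extended linearly, such that
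\[
\partial Q_c=T_c-Q_{\partial c},\qquad\bM(Q_c)\leq(2m+1)^d\mu,\qquad Q_c=0\ \text{ if }c\subset\partial I^m .
\]
Indeed, the inductive hypothesis shows that $T_c-Q_{\partial c}$ is a cycle, and that it vanishes if $c\subset\partial I^m$. Since $c$ has at most $2m$ facets, the mass of this cycle is at most $(2m+1)^d\mu\leq\nu$. Thus~\eqref{eq:isoperimetric} provides $Q_c$. Now sum over the positively oriented $m$-cells. The chain $\sum\partial c$ lies in $\partial I^m$, so $\partial\sum Q_c=\sum T_c=\Phi_\#\current{I^m\times S}$.
\end{proof}

\subsection{Sweeping out a simplex}
Let $n=m+2$, and denote the standard simplex and its facets by
\[
\Delta^n=\Big\{(x_0,\dots,x_n)\ \Big|\ x_i\geq0,\ \sum x_i=1\Big\},\qquad\Delta^n_i=\Delta^n\cap\{x_i=0\}.
\]
Let $F=[0,m+1]\times[-1,1]$, with coordinates $(a,b)$. We divide $\partial F$ into arcs $F_0,\dots,F_n$ as follows. For $0\leq i\leq m$ the arc $F_i$ is the segment $[i,i+1]\times\{1\}$ of the top side. The arc $F_{m+1}$ is the union of the left and bottom sides, and $F_{m+2}$ is the right side.

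\begin{prop}\label{prop:model}
There is a Lipschitz map $\phi:I^m\times F\to\Delta^n$ whose slices $\phi_t=\phi(t,\cdot)$ have the following properties.
\begin{enumerate}
\item[(a)] The map $t\mapsto\phi_t$ is continuous from $I^m$ to $(C^0\cap W^{1,2})(F;\RR^{n+1})$, and each $\phi_t$ is constant on $\{b\leq0\}$.
\item[(b)] $\phi_t(F_i)\subset\Delta^n_i$ for all $t$ and $i$.
\item[(c)] $A(\phi_t)=0$ for $t\in\partial I^m$.
\item[(d)] $\phi_\#\current{I^m\times F}=\pm\current{\Delta^n}$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $t=(t_1,\dots,t_m)\in I^m$, set $t_0=\frac12$ and
\[
\omega(t)=\dist(t,\partial I^m)=\tfrac12-\max_i|t_i-\tfrac12|.
\]
Let $H_t:[0,m+1]\to[0,1]$ be the zigzag function which equals $1$ at the integers, equals $t_i$ at $i+\frac12$ for $0\leq i\leq m$, and is affine in between. Write $y=b^+H_t(a)$ and define, with $i$ running from $0$ to $m$,
\begin{equation}\label{eq:model}
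\begin{aligned}
f_i&=(t_i-y)^+,\\
f_{m+1}&=\sum_{i+\frac12<a}(y-t_i)^++\omega(t)\,y\,a,\\
f_{m+2}&=\sum_{i+\frac12>a}(y-t_i)^++\omega(t)\,y\,(m+1-a).
\end{aligned}
\end{equation}
On the line $a=i+\frac12$ we have $y\leq t_i$, so the term that passes from one sum to the other vanishes there. Hence $f=(f_0,\dots,f_n)$ is Lipschitz on $I^m\times F$. Moreover
\[
f_0+\dots+f_n=\sum_{i=0}^m|y-t_i|+(m+1)\,\omega(t)\,y>0,
\]
because the sum on the right vanishes only if $y$ and all the $t_i$ equal $\frac12$, and then $\omega(t)y=\frac14$. We may therefore set $\phi=f/(f_0+\dots+f_n)$.

Property (a) is clear from the formula, since $y$ is affine in $t$ and vanishes for $b\leq0$. For (b), note that $y=H_t(a)\geq t_i$ on $F_i$ when $i\leq m$, that $f_{m+1}=0$ where $a=0$ or $y=0$, and that $f_{m+2}=0$ where $a=m+1$. If $t\in\partial I^m$, then $\omega(t)=0$. In that case $\phi_t$ is a Lipschitz function of $y$ alone on each of the strips into which the lines $a=i+\frac12$ cut $F$, and (c) follows.

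By (b), (c) and~\eqref{eq:mass}, the boundary of $\phi_\#\current{I^m\times F}$ is supported in $\partial\Delta^n$. The constancy theorem shows that this current is an integer multiple of $\current{\Delta^n}$. To prove (d), it is thus enough to check that each interior point $x$ of $\Delta^n$ has exactly one preimage.

We must solve $f=\lambda x$ with $\lambda>0$. This forces $y<t_i$ for all $i$, so the two sums in~\eqref{eq:model} vanish, and it then forces $\omega(t)>0$ and $y>0$. With $\kappa=\max_{i\leq m}|x_i-x_0|$, the equations become
\[
y=\tfrac12-\lambda x_0,\qquad t_i=\tfrac12+\lambda(x_i-x_0),\qquad a=\frac{(m+1)\,x_{m+1}}{x_{m+1}+x_{m+2}},
\]
\begin{equation}\label{eq:lambda}
(m+1)\big(\tfrac12-\lambda\kappa\big)\big(\tfrac12-\lambda x_0\big)=\lambda\,(x_{m+1}+x_{m+2}).
\end{equation}
The two factors on the left that contain $\lambda$ are $\omega(t)$ and $y$. On the interval of those $\lambda>0$ for which both are positive, the left side of~\eqref{eq:lambda} decreases from $\frac{m+1}4$ to $0$, while the right side increases from $0$. So there is exactly one admissible $\lambda$, and it determines $t\in\Int(I^m)$, $a$ and $y$. Finally $0<y<\min_it_i\leq H_t(a)$, so exactly one $b\in[-1,1]$ satisfies $y=b^+H_t(a)$.
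\end{proof}

\subsection{Sweepouts from singular cycles}

\begin{proof}[Proof of Theorem~\ref{thm:sweepout}]
\emph{Step 1: The cycle.} Represent a non-zero class in $H_n(M;\ZZ)$ by a smooth singular cycle, and subdivide it barycentrically. This replaces each simplex $\sigma$ by $\sum_\tau\sgn(\tau)\,\sigma\circ\alpha_\tau$. Here $\tau$ runs over the permutations of $\{0,\dots,n\}$, and $\alpha_\tau$ is the affine map taking the $k$-th vertex of $\Delta^n$ to the barycenter of the vertices numbered $\tau(0),\dots,\tau(k)$. Write the resulting cycle as
\[
z=\sum_{j\in J}\epsilon_j\sigma_j,\qquad\epsilon_j=\pm1,
\]
and let $\partial_i$ denote the $i$-th face operator. For $i<n$, the maps $\alpha_\tau$ and $\alpha_{\tau\circ(i\ i+1)}$ agree on $\Delta^n_i$ and occur with opposite signs, so $\partial_iz=0$. Since $\sum_i(-1)^i\partial_iz=0$, we have $\partial_nz=0$ as well. For each $i\in\{0,\dots,n\}$ we can therefore partition $J$ into pairs $\{j,j'\}$, called \emph{$i$-pairs}, such that
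\begin{equation}\label{eq:pairs}
\epsilon_j=-\epsilon_{j'}\qquad\text{and}\qquad\sigma_j=\sigma_{j'}\ \text{ on }\Delta^n_i .
\end{equation}

\emph{Step 2: The surface.} For each $j\in J$ take a copy $F\times\{j\}$ of the rectangle, oriented by $\epsilon_j$. For every $i$ and every $i$-pair $\{j,j'\}$, glue $F_i\times\{j\}$ to $F_i\times\{j'\}$ by the identity. Since the boundary arcs are glued in pairs, and glued rectangles have opposite signs, the result is a closed oriented surface $S$. It is flat away from finitely many cone points. At a cone point of angle $\vartheta$ we use the polar chart $(r,\theta)\mapsto(r,2\pi\theta/\vartheta)$. This gives $S$ a smooth structure in which the flat metric is bi-Lipschitz to a smooth one.

The components of $S$ split $z$ into a sum of cycles, at least one of which is non-zero in homology. Keeping only that one, we may assume that $S$ is connected.

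\emph{Step 3: The sweepout.} Define $\bv_0(t)=\sigma_j\circ\phi_t$ on $F\times\{j\}$. By~\eqref{eq:pairs} and Proposition~\ref{prop:model}(b), this is a well-defined Lipschitz map $I^m\times S\to M$. It belongs to $\cP(m,S)$ by parts (a) and (c), and part (d) gives
\begin{equation}\label{eq:class}
(\bv_0)_\#\current{I^m\times S}=\pm\sum_{j\in J}\epsilon_j(\sigma_j)_\#\current{\Delta^n},
\end{equation}
which is not a boundary. Every slice $\bv_0(t)$ is constant on the lower half of each rectangle. We attach two handles to $S$ inside one such half and extend $\bv_0(t)$ over them by the same constant. This makes the genus greater than $1$ and preserves the properties just listed.

\emph{Step 4: The width.} Suppose that $\cW([\bv_0])<\mu$. Then some $\bv\in[\bv_0]$ has $\sup_tA(\bv(t))<\mu$. Since $\bv=\bv_0$ outside a compact subset of $\Int(I^m)$, Lemma~\ref{lemm:smoothing} lets us assume that $\bv$ is Lipschitz. By Lemma~\ref{lemm:filling}, the current $\bv_\#\current{I^m\times S}$ is a boundary. But it is homologous to~\eqref{eq:class}, because $\bv$ and $\bv_0$ are homotopic relative to $\partial I^m\times S$. This contradiction proves that $\cW([\bv_0])\geq\mu>0$.
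\end{proof}

\section{Facts on hyperbolic surfaces}\label{sec:hyperbolic}
From now on $S$ has genus $g>1$. A metric is \emph{hyperbolic} if it has constant curvature $-1$, in which case its total area is $V=4\pi(g-1)$. We write $\inj$ for its pointwise injectivity radius. The following four facts are classical.

\medskip
\noindent\textbf{(H1) Uniformization.} \emph{Every smooth metric $h$ on $S$ is conformal to a unique hyperbolic metric, which depends continuously on $h$ in the smooth topology.}

The hyperbolic metric $e^{2f}h$ is determined by $\Delta_hf=K_h+e^{2f}$. Continuity follows from the implicit function theorem, since $\Delta_h-2e^{2f}$ is invertible.

\medskip
\noindent\textbf{(H2) Injectivity radius.} \emph{In a hyperbolic metric, $\inj(x)\geq e^{-\dist(x,x')}\inj(x')$.}

Indeed, $2\inj$ lifts to the minimum of the displacement functions $D$ of the non-trivial deck transformations. Each satisfies $\sinh(D/2)=\sinh(\ell/2)\cosh r$, where $\ell$ is the translation length and $r$ is the distance to the axis. Hence $|\nabla D|\leq2\tanh(D/2)\leq D$.

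\medskip
\noindent\textbf{(H3) Collars.} \emph{A hyperbolic surface $(S,\gamma)$ contains finitely many disjoint cylinders $\cC=[-L,L]\times(\RR/2\pi\ZZ)$, possibly none and with $L$ depending on $\cC$, outside of which $\inj\geq\frac14$. On each of them $\gamma=\rho(\xi)^2(d\xi^2+d\theta^2)$, where}
\begin{equation}\label{eq:collar}
\rho\leq\inj,\qquad\rho\leq\rho(\pm L)=\tfrac14,\qquad(\rho^2)_{\xi\xi}\leq6\rho^4 .
\end{equation}

This is a form of the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bus}. That theorem gives disjoint collars $\{\sinh|r|\sinh(\ell/2)\leq1\}$ around the simple closed geodesics of length $\ell\leq2\sinh^{-1}(1)$, with metric $dr^2+\rho^2d\theta^2$, where $\rho=\frac\ell{2\pi}\cosh r$. Outside the collars $\inj\geq\sinh^{-1}(1)$. Inside them $\sinh(\inj)=\sinh(\ell/2)\cosh r\geq\pi\rho$, so $\inj\geq\min\{\rho,\frac14\}$. At the ends of a collar $\rho>\frac1\pi$. We take for the cylinders the closures of the non-empty sets $\{\rho<\frac14\}$ and put $d\xi=dr/\rho$. Then $(\rho^2)_{\xi\xi}=4\rho^2\rho_r^2+2\rho^4\leq6\rho^4$.

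\medskip
\noindent\textbf{(H4) Compactness.} \emph{Let $\gamma_k$ be hyperbolic metrics on $S$, let $x_k\in S$, and let $\lambda_k\to\lambda\in(0,\infty]$, with $\inf_k\lambda_k\inj_{\gamma_k}(x_k)>0$. Then a subsequence of $(S,\lambda_k^2\gamma_k,x_k)$ converges in the pointed smooth sense. The limit is conformal to the complement of a finite set in a closed connected Riemann surface $\Sigma$ of genus at most $g$, and $\Sigma=S^2$ if $\lambda=\infty$.}

For $\lambda<\infty$ this is the Deligne--Mumford compactness theorem; see \cite[Chapter IV]{Hum} or \cite[Appendix A]{RTZ}. For $\lambda=\infty$ the constant curvatures tend to zero and the areas tend to infinity. The Cheeger--Gromov limit is then a complete, non-compact, orientable flat surface, that is, a plane or a cylinder.

\section{Analytical tools: The heat flow}\label{sec:flow}

\subsection{Basic properties}
By a \emph{flow} on $(S,\gamma)$ we mean a smooth map $u:[0,1]\times S\to M$ solving the harmonic map heat equation
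\begin{equation}\label{eq:flow}
\partial_su=\Delta_\gamma u+\tr_\gamma B(u)(du,du),
\end{equation}
where $B$ is, up to sign, the second fundamental form of $M\subset\RR^q$. The metric $\gamma$ does not depend on the time $s$. Every flow satisfies
\begin{equation}\label{eq:energy}
\frac d{ds}E(\gamma,u(s))=-\int_S|\partial_su|^2\vol_\gamma .
\end{equation}
We use three standard results.

\medskip
\noindent\textbf{(F1) Interior estimates.} For a solution of~\eqref{eq:flow} on $[s_0-\tau,s_0]\times\Omega$, a bound on $|du|$ gives bounds on all derivatives of $u$ on compact subsets of $(s_0-\tau,s_0]\times\Omega$. These are uniform along a smoothly convergent sequence of metrics. This follows from the linear $L^p$ and Schauder estimates.

\medskip
\noindent\textbf{(F2) Removable singularities} (Sacks--Uhlenbeck~\cite{SU}). A harmonic map of finite energy from a punctured disk into $M$ extends smoothly across the puncture. Also, every harmonic map $S^2\to M$ is weakly conformal.

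\medskip
\noindent\textbf{(F3) Existence} (Struwe~\cite{Str}). If every harmonic map $S^2\to M$ is constant, then for each smooth metric $\gamma$ and each smooth map $v:S\to M$ there is a unique flow $u$ on $(S,\gamma)$ with $u(0)=v$.

\medskip
The reason for (F3) is that a solution can be continued as long as $|du|$ stays bounded, while blow-up in finite time would produce a non-constant harmonic sphere by rescaling. The flow in (F3) depends continuously, in $C^1([0,1]\times S)$, on the pair $(\gamma,v)$ in the smooth topology. This follows from the implicit function theorem in parabolic H\"older spaces, since the linearization of~\eqref{eq:flow} is a linear parabolic system, whose initial value problem is uniquely solvable.

\subsection{Area and gradient}
For a flow $u$ on a hyperbolic surface $(S,\gamma)$, define
\begin{equation}\label{eq:G}
G(\gamma,u)=\max_{(s,x)\in[0,1]\times S}\ \min\{\sqrt s,\inj(x)\}\,|du|_\gamma(s,x).
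\end{equation}
The next estimate is uniform in $\gamma$, and it is all that we need to know about the thin part of the surface.

\begin{prop}\label{prop:area}
There is $\delta_0=\delta_0(M)>0$ such that, if $u$ is a flow on a hyperbolic surface $(S,\gamma)$ and $\delta:=G(\gamma,u)\leq\delta_0$, then
\[
A(u(1))\leq4\delta\sqrt{2V\,E(\gamma,u(1))}.
\]
\end{prop}

\begin{proof}
Fix a cylinder $\cC$ from (H3), and let $\nabla$ and $\Delta$ refer to the flat metric $d\xi^2+d\theta^2$. Consider the angular energy
\[
\Theta(s,\xi)=\int_0^{2\pi}|u_\theta|^2\,d\theta\qquad\text{on}\qquad D=\{(s,\xi)\ |\ |\xi|\leq L,\ 2\rho(\xi)^2\leq s\leq1\}.
\]
Over $D$ we have $\rho\leq\min\{\sqrt s,\inj\}$, so $|\nabla u|=\rho|du|_\gamma\leq\delta$ and $\Theta\leq2\pi\delta^2$.

Equation~\eqref{eq:flow} reads $\rho^2\partial_su-\Delta u=B(u)(u_\xi,u_\xi)+B(u)(u_\theta,u_\theta)$. Differentiating in $\theta$ and taking the inner product with $2u_\theta$, we get
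\[
(\rho^2\partial_s-\Delta)|u_\theta|^2\leq-2|\nabla u_\theta|^2+C\delta|u_\theta||\nabla u_\theta|+C\delta^2|u_\theta|^2,
\]
with $C=C(M)$. Since $u_\theta$ has mean zero on each circle, Wirtinger's inequality gives $\Theta\leq\int|\nabla u_\theta|^2d\theta$. Choosing $\delta_0$ so that $C\delta_0+C\delta_0^2\leq1$ and integrating in $\theta$, we obtain
\[
\mathcal L\Theta\leq0\quad\text{on }D,\qquad\text{where }\mathcal L=\rho^2\partial_s-\partial_\xi^2+1 .
\]
We compare $\Theta$ with $\beta=32\pi\delta^2\rho^2/s$. By~\eqref{eq:collar},
\[
\mathcal L\beta\geq\Big(1-\frac{\rho^2}s-6\rho^2\Big)\beta\geq\Big(1-\frac12-\frac38\Big)\beta\geq0\quad\text{on }D.
\]
Where $s=2\rho^2$ or $|\xi|=L$, we have $\beta\geq2\pi\delta^2\geq\Theta$. At any other point of the compact set $D$, a positive maximum of $\Theta-\beta$ would give $\mathcal L(\Theta-\beta)>0$. Hence $\Theta\leq\beta$ on $D$. At time $s=1$ this yields $\int_\cC|u_\theta|^2\,d\xi\,d\theta\leq16\delta^2\Vol_\gamma(\cC)$, and therefore
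\[
A(u(1)|_\cC)\leq\int_\cC|u_\theta||u_\xi|\,d\xi\,d\theta\leq4\delta\sqrt{2\Vol_\gamma(\cC)\,E(\gamma,u(1)|_\cC)}.
\]
The same area bound holds with $\cC$ replaced by the complement of the cylinders, because $|du(1)|_\gamma\leq4\delta$ there. Adding these bounds and using the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of the min-max theorem}\label{sec:minmax}
Let $\bv_0$ be as in Theorem~\ref{thm:minmax}, and put $W=\cW([\bv_0])>0$. If there is a non-constant harmonic map $S^2\to M$, then the theorem holds by (F2). We assume from now on that there is none, so that (F3) applies.

\subsection{Selecting a flow}

\begin{prop}\label{prop:good}
For each $\ep\in(0,\frac W4)$ there are a hyperbolic metric $\gamma$ on $S$ and a flow $u$ on $(S,\gamma)$ such that
\[
W\leq A(u(1))\leq E(\gamma,u(1))\leq E(\gamma,u(0))\leq W+3\ep .
\]
\end{prop}

\begin{proof}
Choose $\bv\in[\bv_0]$ with $\sup_tA(\bv(t))<W+\ep$. The set $K=\{t\in\Int(I^m)\,|\,A(\bv(t))\geq\frac W2\}$ is compact. Let $\bw$ and $U$ be given by Lemma~\ref{lemm:smoothing}, and let $\chi:I^m\to[0,1]$ be a continuous function with compact support in $U$ which equals $1$ on $K$.

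Fix a metric $\gamma_0$ on $S$. For $t\in\supp\chi$ consider the smooth metric
\[
h_t=\bw(t)^*g_M+\eta\gamma_0 .
\]
By compactness we can choose $\eta>0$, independent of $t$, so that $\Vol(S,h_t)\leq A(\bw(t))+\ep$. Let $\gamma_t$ be the hyperbolic metric conformal to $h_t$, and let $u_t$ be the flow on $(S,\gamma_t)$ starting at $\bw(t)$. Since $\bw(t)^*g_M\leq h_t$, we have $E(h_t,\bw(t))\leq\Vol(S,h_t)$. Hence, for all $s\in[0,1]$,
\begin{equation}\label{eq:chain}
A(u_t(s))\leq E(\gamma_t,u_t(s))\leq E(\gamma_t,u_t(0))=E(h_t,\bw(t))\leq A(\bv(t))+2\ep .
\end{equation}

Define $\widehat\bw(t)=u_t(\chi(t))$ for $t\in\supp\chi$, and $\widehat\bw(t)=\bw(t)$ otherwise. By (H1) and the continuous dependence of flows on their data, the maps $u_t(s\chi(t))$ form a homotopy showing that $\widehat\bw\in[\bv_0]$. Thus $\sup_tA(\widehat\bw(t))\geq W$. Outside $K$ we have $A(\widehat\bw(t))\leq\frac W2+2\ep<W$, so the supremum is attained at some $t\in K$. For this $t$ we have $\widehat\bw(t)=u_t(1)$, and~\eqref{eq:chain} shows that $\gamma_t$ and $u_t$ are as required.
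\end{proof}

\subsection{Convergence after rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Apply Proposition~\ref{prop:good} with $\ep=\ep_k\to0$ to get flows $u_k$ on $(S,\gamma_k)$. Their energies are at most $2W$, and by~\eqref{eq:energy},
\begin{equation}\label{eq:small}
\int_0^1\!\!\int_S|\partial_su_k|^2\vol_{\gamma_k}ds\to0,\qquad E(\gamma_k,u_k(1))-A(u_k(1))\to0 .
\end{equation}
Since $A(u_k(1))\geq W$, Proposition~\ref{prop:area} gives $\delta>0$ such that $G(\gamma_k,u_k)\geq\delta$ for all $k$.

\emph{Step 1: Rescaling.} Let $(s_k,x_k)$ attain the maximum in~\eqref{eq:G}, and put $\lambda_k=|du_k|_{\gamma_k}(s_k,x_k)$. Then
\[
\lambda_k\geq\lambda_k\sqrt{s_k}\geq\delta,\qquad\lambda_k\inj_{\gamma_k}(x_k)\geq\delta .
\]
Write $\widetilde\gamma_k=\lambda_k^2\gamma_k$. Passing to a subsequence, we may assume that $\lambda_k\to\lambda\in[\delta,\infty]$, and that $(S,\widetilde\gamma_k,x_k)$ converges to a pointed surface $(\Sigma',\gamma_\infty,x_\infty)$ as in (H4). Here $\Sigma'$ is the complement of a finite set in a closed Riemann surface $\Sigma$ of genus at most $g$. The maps
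\[
\widetilde u_k(s)=u_k(s_k+\lambda_k^{-2}s),\qquad-\tfrac12\delta^2\leq s\leq T_k:=\lambda_k^2(1-s_k),
\]
solve~\eqref{eq:flow} for the metric $\widetilde\gamma_k$. For $s$ in this range we have $s_k+\lambda_k^{-2}s\geq\frac12s_k$. On the $\widetilde\gamma_k$-ball of radius $R$ about $x_k$, (H2) gives $\inj_{\gamma_k}\geq e^{-R/\delta}\inj_{\gamma_k}(x_k)$. By the choice of $(s_k,x_k)$, it follows that on this ball
\[
|d\widetilde u_k|_{\widetilde\gamma_k}\leq2e^{R/\delta},\qquad\text{while}\qquad|d\widetilde u_k|_{\widetilde\gamma_k}(0,x_k)=1 .
\]
By (F1), all derivatives of $\widetilde u_k$ are bounded on each compact subset of $\Sigma'$, uniformly in large $k$ and in $s\in[-\frac14\delta^2,T_k]$.

\emph{Step 2: The limit is harmonic and non-constant.} A subsequence of $\widetilde u_k$ converges smoothly on compact subsets of $[-\frac14\delta^2,0]\times\Sigma'$ to a solution of~\eqref{eq:flow}. The space-time integral in~\eqref{eq:small} is invariant under the rescaling, so the limit does not depend on time. It is therefore a harmonic map $u:\Sigma'\to M$. It has energy at most $2W$ and satisfies $|du|_{\gamma_\infty}(x_\infty)=1$. By (F2), it extends to a non-constant harmonic map $\Sigma\to M$.

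\emph{Step 3: The limit is weakly conformal.} If $\lambda=\infty$, then $\Sigma=S^2$ and (F2) applies. If $\lambda<\infty$, then $T_k$ is bounded, and
\[
\int_S|\widetilde u_k(T_k)-\widetilde u_k(0)|^2\vol_{\widetilde\gamma_k}\leq T_k\int_0^{T_k}\!\!\int_S|\partial_s\widetilde u_k|^2\vol_{\widetilde\gamma_k}ds\to0 .
\]
Together with the derivative bounds of Step 1, this shows that the final slices $u_k(1)=\widetilde u_k(T_k)$ also converge to $u$, smoothly on compact subsets of $\Sigma'$. The integrand of $E-A$ is non-negative and conformally invariant. The second limit in~\eqref{eq:small} thus forces it to vanish identically for $u$, which means that $u$ is weakly conformal.
\end{proof}

\end{document}
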